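\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cstu}{\mathrm{C}^*_u}
\newcommand{\cstr}{\mathrm{C}^*_r}
\newcommand{\cstql}{\mathrm{C}^*_{\mathit{ql}}}
\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\SOTh}{\mathrm{SOT}\text{-}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
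\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Cartan subalgebras of quasi-local algebras]{Cartan subalgebras of quasi-local algebras and property A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the quasi-local algebra of a uniformly locally finite metric space has a Cartan subalgebra if and only if the space has property~A. For expander graphs there is therefore none at all, which answers a question of Braga, \v{S}pakula, and Vignati. When property~A fails, we also exclude regular masas and twisted Hausdorff \'etale groupoid models, even up to stable isomorphism.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the existence of Cartan subalgebras in the quasi-local algebras of coarse geometry. We determine exactly which spaces admit one.

\v{S}pakula and Zhang proved that the quasi-local algebra of a space with property~A is its uniform Roe algebra (\cite[Theorem 3.3]{SZ}), so in this case the diagonal operators form a Cartan subalgebra. Ozawa discovered that the two algebras differ for expander graphs (\cite[Corollary C]{Ozawa}). Braga, \v{S}pakula, and Vignati then showed that, for expander graphs, no Cartan subalgebra of the quasi-local algebra can be isomorphic to $\ell_\infty$, and they asked whether there can be a Cartan subalgebra of any other kind (\cite[Theorem 1.1 and Problem 1.2]{BSV}). The restriction to $\ell_\infty$ is a real one, since even very simple uniform Roe algebras have Cartan subalgebras with other spectra (\cite{WW}). Most recently, Fu, Li, and Zhang proved that the two algebras differ whenever property~A fails. Equivalently, the \emph{canonical} diagonal is Cartan in the quasi-local algebra only under property~A (\cite[Theorem A and Corollary B]{FLZ}). Our aim is to treat all Cartan subalgebras and all spaces at once.

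We first fix the terminology. A metric space $(X,d)$ is \emph{uniformly locally finite} (\emph{u.l.f.}) if, for each $r>0$, the supremum $N_X(r)$ of the cardinalities of its closed $r$-balls is finite. Such a space is countable. It has \emph{property~A} if for all $r,\eps>0$ there are $s>0$ and probability measures $(\mu_x)_{x\in X}$ on $X$, with $\mu_x$ supported in the $s$-ball around $x$, such that $\|\mu_x-\mu_y\|_1<\eps$ whenever $d(x,y)\leq r$.

We write $(\delta_x)_{x\in X}$ for the standard basis of $\ell_2(X)$, let $\ell_\infty(X)$ act on $\ell_2(X)$ by multiplication, and write $\chi_D$ for the indicator function of $D\subseteq X$. An operator $a\in\cB(\ell_2(X))$ has \emph{propagation at most $r$} if $\langle a\delta_x,\delta_y\rangle=0$ whenever $d(x,y)>r$, and it is \emph{quasi-local} if
\[
\lim_{r\to\infty}\ \sup\{\|\chi_Da\chi_{D'}\|\mid D,D'\subseteq X,\ d(D,D')\geq r\}=0.
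\]
The norm limits of operators of finite propagation form the \emph{uniform Roe algebra} $\cstu(X)$, and the quasi-local operators form the \emph{quasi-local algebra} $\cstql(X)$. The latter contains the former, which contains $\ell_\infty(X)$ and the compact operators $\cK(\ell_2(X))$.

Let $B$ be a \cstar-subalgebra of a \cstar-algebra $A$. A \emph{normalizer} of $B$ is an element $a\in A$ with $aBa^*\cup a^*Ba\subseteq B$. We call $B$ \emph{regular} if it contains an approximate unit for $A$ and its normalizers generate $A$. As normalizers are closed under products and adjoints, their linear span is then dense. A \emph{Cartan subalgebra} is a regular maximal abelian subalgebra (\emph{masa}) which is the range of a faithful conditional expectation (\cite{Renault}). By a \emph{groupoid model} for $A$ we mean an isomorphism of $A$ with the reduced \cstar-algebra $\cstr(G,\Sigma)$ of a twist $\Sigma$ over a locally compact Hausdorff \'etale groupoid $G$. We do not ask that $G$ be second countable or effective. Finally, $A$ and $A'$ are \emph{stably isomorphic} if $A\otimes\cK(\ell_2)\cong A'\otimes\cK(\ell_2)$.

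Here is our main result, which is proved in Section \ref{SecCartan}.

\begin{theorem}\label{ThmMain}
The following are equivalent for a u.l.f.\ metric space $X$.
\begin{enumerate}
\item\label{ItA} $X$ has property A.
\item\label{ItCartan} $\cstql(X)$ has a Cartan subalgebra.
\item\label{ItMasa} $\cstql(X)$ is stably isomorphic to a \cstar-algebra with a regular masa.
\item\label{ItGroupoid} $\cstql(X)$ is stably isomorphic to a \cstar-algebra with a groupoid model.
\item\label{ItSub} $\cstql(X)$ is a quotient of a \cstar-subalgebra of $\cstu(Y)$ for some u.l.f.\ metric space $Y$.
\end{enumerate}
\end{theorem}

Coarse disjoint unions of expander graphs, and more generally of asymptotic expanders, fail property~A (see \cite{LNSZ}). So \cite[Problem 1.2]{BSV} has a negative answer.

\begin{corollary}
If a u.l.f.\ metric space $X$ is a coarse disjoint union of expander graphs, or of asymptotic expanders, then no masa of $\cstql(X)$ is regular. In particular, $\cstql(X)$ has no Cartan subalgebra.
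\end{corollary}

As in \cite{BSV}, the strategy is to pass from a Cartan subalgebra to the uniform Roe algebra of a metric space, where an obstruction found by Ozawa applies. We need this obstruction in the following form.

\begin{theorem}\label{ThmNoImage}
Let $X$ and $Y$ be u.l.f.\ metric spaces, and suppose that $X$ fails property~A. If $\Psi\colon\cstu(Y)\to\cB(\ell_2(X))$ is completely bounded, then the norm closure of its range does not contain $\cstql(X)$.
\end{theorem}

When $Y=X$ and $\Psi$ is the inclusion, this is the uniform case of \cite[Theorem A]{FLZ}. Our proof, in Section \ref{SecWeak}, has the same plan as theirs: one builds uniformly quasi-local row operators over weak expanders and then runs Ozawa's averaging argument. Where \cite{FLZ} uses a matrix discrepancy theorem, we use the Lov\'asz local lemma.

The main new step is the passage to a metric space. In \cite{BSV} it relies on the rigidity theory of uniform Roe algebras, which is available because the Cartan subalgebra is assumed to be a copy of $\ell_\infty$. We instead exploit the canonical copy of $\ell_\infty(X)$, which is present whatever the Cartan subalgebra may be. Call a \cstar-algebra $A\subseteq\cB(\ell_2(X))$ \emph{admissible} if it contains $\cK(\ell_2(X))$ and there are subsets $X_1\subseteq X_2\subseteq\cdots$ of $X$ such that $\ell_\infty(X_n)\subseteq A$ for all $n$ and $(\chi_{X_n})_n$ is an approximate unit for $A$. The case to keep in mind is $X_n=X$, which covers all \cstar-algebras between $\cstu(X)$ and $\cstql(X)$. The general case only serves to handle stabilizations.

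\begin{theorem}\label{ThmMetrization}
Let $X$ be a u.l.f.\ metric space and let $A\subseteq\cstql(X)$ be an admissible \cstar-algebra with a regular masa or a groupoid model. Then there are a u.l.f.\ metric space $Y$ and a unitary $U\colon\ell_2(X)\to\ell_2(Y)$ such that $UAU^*\subseteq\cstu(Y)$.
\end{theorem}

The compact operators are essential to the proof of Theorem \ref{ThmMetrization}, and our methods do not settle the following.

\begin{problem}
Let $X$ be a u.l.f.\ metric space without property~A. Can the quotient $\cstql(X)/\cK(\ell_2(X))$ have a regular masa?
\end{problem}

\section{Weak expanders and quasi-local operators}\label{SecWeak}

In this section we prove Theorem \ref{ThmNoImage}. We start with three standard probabilistic facts. If $(s_i)_i$ are finitely many independent uniform signs and $c_i\in\C$, then expanding the fourth power gives
\begin{equation}\label{EqKhintchine}
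\E\Big|\sum_is_ic_i\Big|^4\leq3\Big(\sum_i|c_i|^2\Big)^2.
\end{equation}
Hoeffding's inequality says that a sum of $n$ independent centered random variables with values in $[-L,L]$ exceeds $t>0$ with probability at most $e^{-t^2/(2nL^2)}$. For the third fact, see \cite[Lemma 5.1.1]{AS}.

\begin{theorem}[Lov\'asz local lemma]\label{ThmLLL}
Consider independent random variables indexed by a finite set $F$, and finitely many events $\cE_i$, where $\cE_i$ is determined by the variables indexed by $U_i\subseteq F$. Suppose that there are $z_i\in[0,1)$ such that
\[
\mathbb P(\cE_i)\leq z_i\prod_{j\neq i,\ U_j\cap U_i\neq\emptyset}(1-z_j)\quad\text{for all }i.
\]
Then, with positive probability, none of the events occurs.
\end{theorem}

Let $|\cdot|$ be the Euclidean norm of $\R^k$. For a finite set $F$ and a map $\xi=(\xi_1,\ldots,\xi_k)\colon F\to\R^k$, put
\[
\|\xi\|^2=\sum_{x\in F}|\xi(x)|^2\quad\text{and}\quad\|\xi\|_1=\sum_{x\in F}\sum_{i=1}^k|\xi_i(x)|.
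\]
Real matrices indexed by $F$ act on such maps coordinatewise. A matrix is \emph{stochastic} if its entries are nonnegative and its rows sum to $1$. A symmetric stochastic matrix is contractive for both norms above. For $v\in\R^k$ and $s\in\{\pm1\}^k$, let
\[
Q(v,s)=\frac{\langle v,s\rangle^4}{|v|^2},\qquad\text{with }Q(0,s)=0.
\]
By \eqref{EqKhintchine}, the average of $Q(v,s)$ over $s$ is at most $3|v|^2$. The next lemma finds a single choice of signs which behaves like this average on the whole range of a matrix with small entries. It is important that $\tau_0$ does not depend on $|F|$. The idea of applying the local lemma to connected configurations comes from Bilu and Linial (\cite{BL}), and the random rounding is a form of Maurey's empirical method (\cite{Pisier}).

\begin{lemma}\label{LemSigns}
For all $k\in\N$ and $C>0$ there is $\tau_0>0$ with the following property. Let $0<\tau<\tau_0$, let $F$ be a finite set, and let $P$ be a symmetric stochastic matrix indexed by $F$, with all entries at most $\tau$ and with at most $\tau^{-C}$ nonzero entries in each row. Then there is $\sigma\colon F\to\{\pm1\}^k$ such that
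\[
\sum_{x\in F}Q(P\xi(x),\sigma(x))\leq3\|P\xi\|^2+\tau^{1/12}\|\xi\|^2\quad\text{for all }\xi\colon F\to\R^k.
\]
\end{lemma}

\begin{proof}
Let $Q_0(v,s)=Q(v,s)-2^{-k}\sum_{s'}Q(v,s')$. By \eqref{EqKhintchine}, it is enough to arrange that
\begin{equation}\label{EqGoal}
\sum_{x\in F}Q_0(P\xi(x),\sigma(x))\leq\tau^{1/12}\|\xi\|^2\quad\text{for all }\xi.
\end{equation}
Let $w(v)=\max\{0,1-|\log_2|v||\}$, with $w(0)=0$, and let $g(v,s)=w(v)Q_0(v,s)$. The function $g$ has mean zero in $s$ and vanishes unless $1/2<|v|<2$. Hence there is $L\geq1$, depending only on $k$, such that every $g(\cdot,s)$ is $L$-Lipschitz and bounded in modulus by $L$. Given $\sigma\colon F\to\{\pm1\}^k$ and $\zeta\colon F\to\R^k$, put
\[
\Lambda_\sigma(\zeta)=\sum_{x\in F}g(P\zeta(x),\sigma(x))\quad\text{and}\quad U(\zeta)=\{x\in F\mid|P\zeta(x)|>1/2\}.
\]
Only points of $U(\zeta)$ contribute to $\Lambda_\sigma(\zeta)$, and
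\begin{equation}\label{EqSizeU}
|U(\zeta)|\leq2\|\zeta\|_1.
\end{equation}
Since $\sum_{l\in\Z}w(2^{-l}v)=1$ for $v\neq0$, and $Q_0$ is homogeneous of degree two in $v$, we have
\begin{equation}\label{EqDyadic}
\sum_{x\in F}Q_0(P\xi(x),\sigma(x))=\sum_{l\in\Z}4^l\Lambda_\sigma(2^{-l}\xi).
\end{equation}

Set $\eps=\tau^{1/10}$, $\lambda=\tau^{-1/2}$, $S=\tau^{-C}$, and $J=8^kS^4$. We choose $\tau_0\in(0,1)$, depending only on $k$ and $C$, so that $\tau<\tau_0$ implies
\begin{equation}\label{EqTau}
\exp(\tau^{-1/10}/4)\geq8e\lambda J,\qquad\eps\leq1/4,\qquad(6\sqrt k+22)L\eps\leq\tau^{1/12}.
\end{equation}

\begin{claim}\label{ClaimLattice}
There is $\sigma$ such that $\Lambda_\sigma(\zeta)\leq L\eps^2\|\zeta\|_1$ for all $\zeta\colon F\to\lambda\Z^k$.
\end{claim}

\begin{proof}
Say that $y,y'\in F$ are \emph{linked} if $P(x,y)P(x,y')>0$ for some $x$. Each point is linked to at most $S^2$ points, itself included. Call a nonzero $\zeta\colon F\to\lambda\Z^k$ \emph{connected} if its support is connected for this relation, and call the positive integer $\|\zeta\|_1/\lambda$ its \emph{size}. An arbitrary $\zeta$ is the sum of its restrictions $\zeta^{(j)}$ to the components of its support. The maps $P\zeta^{(j)}$ have disjoint supports, so both sides of the desired inequality are additive over this decomposition. Thus we only need to consider connected maps.

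Fix $x\in F$ and $m\geq1$. There are at most $J^m$ connected $\zeta$ of size $m$ with $x\in U(\zeta)$. Indeed, the support of such a $\zeta$ has at most $m$ points and contains some $y$ with $P(x,y)>0$. By traversing a spanning tree, we see that it is the set of points visited by a walk of $2m-2$ steps along links, starting at $y$. This leaves at most $S\cdot S^{4m-4}\leq S^{4m}$ possible supports. Once the support is fixed, $\zeta/\lambda$ is a sum of $m$ signed coordinate vectors, taken with repetition from a set of at most $2km$. There are at most $\binom{2km+m-1}{m}\leq8^{km}$ such sums.

Choose the values $\sigma(x)$ independently and uniformly. For a connected $\zeta$ of size $m$, let $\cE_\zeta$ be the event that $\Lambda_\sigma(\zeta)>L\eps^2\lambda m$, and let $z_\zeta=(8\lambda J)^{-m}$. This event is determined by the values of $\sigma$ on $U(\zeta)$, and $|U(\zeta)|\leq2\lambda m$. As $\eps^4\lambda=\tau^{-1/10}$, Hoeffding's inequality and \eqref{EqTau} give
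\[
\mathbb P(\cE_\zeta)\leq\exp(-\eps^4\lambda m/4)\leq z_\zeta e^{-m}.
\]
By the count above, for each $x$ the sum of $z_{\zeta'}$ over the connected $\zeta'$ with $x\in U(\zeta')$ is at most $\sum_{n\geq1}(8\lambda)^{-n}\leq1/(4\lambda)$. Since $1-z\geq e^{-2z}$ on $[0,1/2]$, it follows that
\[
\prod_{\zeta'\colon U(\zeta')\cap U(\zeta)\neq\emptyset}(1-z_{\zeta'})\geq\exp\Big(-\frac{2|U(\zeta)|}{4\lambda}\Big)\geq e^{-m}.
\]
By Theorem \ref{ThmLLL}, any finite family of the events $\cE_\zeta$ can be avoided. There are only finitely many maps $\sigma$, so one of them avoids all these events.
\end{proof}

Fix such a $\sigma$ and write $\Lambda=\Lambda_\sigma$.

\begin{claim}\label{ClaimAll}
We have $\Lambda(\zeta)\leq3L\eps^2\|\zeta\|_1$ for all $\zeta\colon F\to\R^k$.
\end{claim}

\begin{proof}
Round the numbers $\zeta_i(y)$, independently and at random, up or down to the adjacent elements of $\lambda\Z$, so that the resulting map $\zeta'\colon F\to\lambda\Z^k$ has expectation $\zeta$. Rounding never reverses a sign, so $\E\|\zeta'\|_1=\|\zeta\|_1$. If $|\zeta_i(y)|/\lambda$ has fractional part $t$, then $\zeta_i'(y)$ has variance $\lambda^2t(1-t)\leq\lambda|\zeta_i(y)|$. Since $\sum_xP(x,y)^2\leq\tau$ for all $y$, independence gives
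\[
\E\|P(\zeta-\zeta')\|^2\leq\tau\lambda\|\zeta\|_1.
\]
The Lipschitz bound for $g$ and the Cauchy--Schwarz inequality give
\[
\Lambda(\zeta)\leq\Lambda(\zeta')+L\,|U(\zeta)\cup U(\zeta')|^{1/2}\,\|P(\zeta-\zeta')\|.
\]
Take expectations, and use Claim \ref{ClaimLattice}, \eqref{EqSizeU}, and Cauchy--Schwarz again. We get
\[
\Lambda(\zeta)\leq L\eps^2\|\zeta\|_1+L(4\|\zeta\|_1)^{1/2}(\tau\lambda\|\zeta\|_1)^{1/2}.
\]
The claim follows because $(\tau\lambda)^{1/2}=\tau^{1/4}\leq\eps^2$.
\end{proof}

We can now prove \eqref{EqGoal}. Fix $\xi$. For $l\in\Z$, let $\zeta^{(l)}$ be equal to $2^{-l}\xi$ at the points where $|\xi(x)|>2^l\eps$, and to zero elsewhere. As $P$ is stochastic, $|2^{-l}P\xi(x)-P\zeta^{(l)}(x)|\leq\eps\leq1/4$ for all $x$. In particular, a point with $|P\xi(x)|\leq2^{l-2}$ contributes neither to $\Lambda(2^{-l}\xi)$ nor to $\Lambda(\zeta^{(l)})$. By Claim \ref{ClaimAll},
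\[
\Lambda(2^{-l}\xi)\leq3L\eps^2\|\zeta^{(l)}\|_1+L\eps n_l,
\]
where $n_l$ is the number of points $x$ with $|P\xi(x)|>2^{l-2}$. Summing geometric series, we obtain
\begin{align*}
\sum_{l\in\Z}4^l\|\zeta^{(l)}\|_1&\leq\sqrt k\sum_{x\in F}|\xi(x)|\sum_{2^l<|\xi(x)|/\eps}2^l\leq\frac{2\sqrt k}{\eps}\|\xi\|^2,\\
\sum_{l\in\Z}4^ln_l&=\sum_{x\in F}\ \sum_{2^l<4|P\xi(x)|}4^l\leq\frac{64}{3}\|P\xi\|^2\leq22\|\xi\|^2.
\end{align*}
So the sum in \eqref{EqDyadic} is at most $(6\sqrt k+22)L\eps\|\xi\|^2$, and \eqref{EqTau} yields \eqref{EqGoal}.
\end{proof}

We will apply Lemma \ref{LemSigns} to random walks on \emph{weak expanders}, that is, on finite sets in which all small subsets expand. Their presence in spaces without property~A is known. It comes from Elek's theorem that uniform local amenability implies property~A (\cite{Elek}; see \cite[Proposition 2.2]{FLZ}). We include a short proof of the version we need.

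The \emph{$r$-components} of a subset of $X$ are the components of the graph on that subset which joins distinct points at distance at most $r$. The space $X$ has the \emph{metric sparsification property} (\cite[Definition 3.1]{CTWY}) if there is $c>0$ such that for every $r>0$ there is $R>0$ for which the following holds: each probability measure on $X$ gives mass at least $c$ to some set whose $r$-components have diameter at most $R$. At the cost of decreasing $c$, it is enough to test finitely supported measures. For u.l.f.\ metric spaces this property is equivalent to property~A (\cite[Theorem 5.1]{Sako}).

\begin{lemma}\label{LemWeak}
Let $X$ be a u.l.f.\ metric space without property~A. There are $r,h>0$ such that, for every $s\in\N$ and every finite $Z\subseteq X$, some nonempty finite set $F\subseteq X\setminus Z$ satisfies
\begin{equation}\label{EqWeak}
|\partial_FD|\geq h|D|\quad\text{for all }D\subseteq F\text{ with }|D|\leq s,
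\end{equation}
where $\partial_FD=\{x\in F\setminus D\mid d(x,D)\leq r\}$.
\end{lemma}

\begin{proof}
Call a finite set $F\subseteq X$ \emph{$(r,h,s)$-breakable} if one can delete at most $h|F|$ of its points so that each $r$-component of the remainder has at most $s$ points.

Suppose first that for all $r,h>0$ there is $s$ such that every finite set is $(r,h,s)$-breakable. Given $r$, put $K=6N_X(r)$ and take the $s$ corresponding to $h=K^{-5}/6$. Let $\mu$ be a finitely supported probability measure, and define the \emph{level} of a point $x$ of its support to be $\lfloor\log_K\mu(x)\rfloor$. Delete from the support every $y$ which is within distance $r$ of some $x$ with $\mu(x)\geq K\mu(y)$. This costs mass at most $N_X(r)/K=1/6$. Delete also the points whose level lies in the residue class modulo $6$ of least mass, which costs at most $1/6$. The levels of two surviving points within distance $r$ differ by at most one. So each $r$-component $D$ of the survivors occupies at most five consecutive levels, and breaking it costs at most $hK^5\mu(D)=\mu(D)/6$. We are left with a set of mass at least $1/2$ whose $r$-components have diameter at most $rs$. Thus $X$ has the metric sparsification property, a contradiction.

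Hence there are $r,h>0$ such that for every $s$ some finite set $F_0$ is not $(r,2h,s)$-breakable. Given $s$ and $Z$, we may increase $s$ so that $|Z|\leq hs$. The corresponding $F_0$ has more than $s$ points, so $F_0\setminus Z$ is not $(r,h,s)$-breakable. Let $F$ be a minimal subset of $F_0\setminus Z$ which is not $(r,h,s)$-breakable. Then $F\neq\emptyset$. If some $D$ violated \eqref{EqWeak}, we could break $F$ by deleting $\partial_FD$ and then breaking the proper subset $F\setminus(D\cup\partial_FD)$.
\end{proof}

Let $\Gamma_k\subseteq\mathrm M_k(\C)$ be the finite group of signed permutation matrices, and let $\E_u$ denote the average over $u\in\Gamma_k$. The average $\E_u(u_{ij}u_{i'j'})$ is $1/k$ if $(i,j)=(i',j')$, and it is zero otherwise. This has two consequences. First, $\E_u(u\otimes u)$ is the projection onto the span of the unit vector $\omega_k=k^{-1/2}\sum_{i=1}^k\delta_i\otimes\delta_i$. Second, $\E_u|\langle u\xi,\eta\rangle|^2=1/k$ for all unit vectors $\xi,\eta\in\C^k$, and therefore
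\begin{equation}\label{EqScalar}
\|\E_u(\alpha_uu)\|\leq k^{-1/2}\max_u|\alpha_u|
\end{equation}
for all scalars $(\alpha_u)_{u\in\Gamma_k}$ (cf.\ \cite[Lemma 3]{Ozawa}).

The next theorem is our substitute for a copy of $\prod_k\mathrm M_k(\C)$ in $\cstql(X)$. The operator $T$ in its proof is the ghost operator of Roe and Willett (\cite[Section 3]{RW}).

\begin{theorem}\label{ThmMatrices}
Let $X$ be a u.l.f.\ metric space without property~A. There are pairwise disjoint finite sets $F_k\subseteq X$ and linear maps $\theta_k\colon\mathrm M_k(\C)\to\cB(\ell_2(F_k))$ of norm at most $2$, for $k\geq1$, such that
\begin{enumerate}
\item\label{ItQL} $\SOTh\sum_k\theta_k(u_k)\in\cstql(X)$ for every sequence of contractions $u_k\in\mathrm M_k(\C)$, and
\item\label{ItLarge} $\|\E_u(\theta_k(u)\otimes u)\|\geq1$ for all $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $r$ and $h$ from Lemma \ref{LemWeak}, and let $N=N_X(r)$. Applying \eqref{EqWeak} to a singleton shows that $N\geq2$ and $h<N$. Put
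\[
\rho=1-\frac{h^2}{4N^2}\quad\text{and}\quad C=\frac{\log N}{\log(1/\rho)}.
\]
For each $k$, choose $t_k\in\N$ so that $\tau_k=\rho^{t_k}$ is smaller than the number $\tau_0$ given by Lemma \ref{LemSigns} for $k$ and $C$. Using Lemma \ref{LemWeak} repeatedly, choose pairwise disjoint nonempty finite sets $F_k$ satisfying \eqref{EqWeak} with $s=N^{t_k}$.

Join distinct points of $F_k$ at distance at most $r$, and let $\Delta_k$ be the Laplacian of this graph. Thus $\langle\Delta_k\eta,\eta\rangle=\sum_{\{x,y\}}|\eta(x)-\eta(y)|^2$, where the sum runs over the edges. The matrix $W_k=1-\Delta_k/(2N)$ is symmetric and stochastic, and $0\leq W_k\leq1$ as an operator.

\begin{claim}\label{ClaimHeat}
The matrix $P_k=W_k^{t_k}$ has all entries at most $\tau_k$, and at most $\tau_k^{-C}$ nonzero entries in each row.
\end{claim}

\begin{proof}
Let $D$ be the set of points within $t_k$ edges of a given $x\in F_k$. Then $|D|\leq N^{t_k}=\tau_k^{-C}$, which gives the second assertion. Let $\eta$ be a unit vector supported on $D$. Apply \eqref{EqWeak} to the sets $\{|\eta|^2>c\}$ and integrate over $c>0$. Together with Cauchy--Schwarz, this gives
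\[
h\leq\sum_{\{x,y\}}\big||\eta(x)|^2-|\eta(y)|^2\big|\leq(2N)^{1/2}\langle\Delta_k\eta,\eta\rangle^{1/2}.
\]
Hence $\|\chi_DW_k\chi_D\|\leq\rho$. Since $P_k\delta_x=(\chi_DW_k\chi_D)^{t_k}\delta_x$, we conclude that $\|P_k\delta_x\|\leq\tau_k$.
\end{proof}

Let $\sigma^k\colon F_k\to\{\pm1\}^k$ be given by Lemma \ref{LemSigns} for $P_k$. Fix a continuous function $\phi\colon[0,1]\to[0,1]$ which vanishes on $[0,\rho^{1/24}]$ and has $\phi(1)=1$, and let $T_k=\phi(W_k)$. The operator $W=\SOTh\sum_kW_k$ on $\ell_2(X)$ has propagation at most $r$, so $T=\SOTh\sum_kT_k=\phi(W)$ belongs to $\cstu(X)$. In particular,
\[
\kappa(R)=\sup\{\|\chi_DT\chi_{D'}\|\mid d(D,D')\geq R\}
\]
tends to zero as $R\to\infty$.

By functional calculus, $T_k=P_kT_k'$ for a real matrix $T_k'$ with $\|T_k'\|\leq\tau_k^{-1/24}$. Applying the conclusion of Lemma \ref{LemSigns} to $T_k'\xi$, we get
\begin{equation}\label{EqFourth}
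\sum_{x\in F_k}Q(T_k\xi(x),\sigma^k(x))\leq4\|\xi\|^2\quad\text{for all }\xi\colon F_k\to\R^k.
\end{equation}
Define $V_k\colon\ell_2(F_k)\otimes\C^k\to\ell_2(F_k)$ and $\theta_k$ by
\[
V_k\xi(x)=\sum_{i=1}^k\sigma_i^k(x)\,T_k\xi_i(x)\quad\text{and}\quad\theta_k(u)=V_k(1\otimes u)V_k^*.
\]
Since $\langle v,s\rangle^2=Q(v,s)^{1/2}|v|$, Cauchy--Schwarz and \eqref{EqFourth} imply that
\[
\|\chi_DV_k\xi\|^2\leq2\|\xi\|\,\|\chi_DT_k\xi\|
\]
for all $D\subseteq X$ and all $\xi\colon F_k\to\R^k$. The norm of a real matrix can be computed on real vectors, so
\begin{equation}\label{EqV}
\|\chi_DV_k(\chi_{D'}\otimes1)\|^2\leq2\|\chi_DT\chi_{D'}\|\quad\text{for all }D,D'\subseteq X.
\end{equation}
In particular, $\|\theta_k\|\leq\|V_k\|^2\leq2$.

Suppose that $d(D,D')\geq2R$, and let $Z=\{x\in X\mid d(x,D)\leq R\}$. Then $d(D,X\setminus Z)\geq R$ and $d(D',Z)\geq R$. If $u$ is a contraction, then, as $1\otimes u$ commutes with $\chi_Z\otimes1$, \eqref{EqV} gives
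\begin{align*}
\|\chi_D\theta_k(u)\chi_{D'}\|&\leq\|V_k\|\big(\|\chi_DV_k(\chi_{X\setminus Z}\otimes1)\|+\|\chi_{D'}V_k(\chi_Z\otimes1)\|\big)\\
&\leq4\kappa(R)^{1/2}.
\end{align*}
This bound does not depend on $k$ or $u$, and the sets $F_k$ are disjoint. So \eqref{ItQL} holds.

For \eqref{ItLarge}, let $p=\E_u(u\otimes u)$ and $\eta=|F_k|^{-1/2}\chi_{F_k}\in\ell_2(F_k)$. Then
\[
\E_u(\theta_k(u)\otimes u)=(V_k\otimes1)(1\otimes p)(V_k\otimes1)^*.
\]
As $p$ is the projection onto $\C\omega_k$ and $T_k\eta=\eta$, the norm of this operator is at least
\[
\|(V_k\otimes1)(\eta\otimes\omega_k)\|^2=\frac1k\sum_{i=1}^k\|\sigma_i^k\eta\|^2=1.\qedhere
\]
\end{proof}

It remains to apply the averaging argument of \cite[Lemma 1]{Ozawa}. Here and in the next section we use the \emph{Schur test} in the following form. A matrix with entries in $\mathrm M_k(\C)$ of norm at most $c$, and with at most $m$ nonzero entries in each row and each column, defines an operator of norm at most $mc$.

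\begin{proof}[Proof of Theorem \ref{ThmNoImage}]
Let $F_k$ and $\theta_k$ be as in Theorem \ref{ThmMatrices}, and put $\Psi_k(b)=\chi_{F_k}\Psi(b)\chi_{F_k}$. For $n\geq1$, let $\mathcal S_n\subseteq\cstu(Y)$ consist of the operators whose norm and propagation are both at most $n$. Choose a strictly increasing sequence $(k(n))_n$ with
\[
\|\Psi\|_{\mathrm{cb}}\,nN_Y(n)\,k(n)^{-1/2}<1/2.
\]

Fix $n$, write $k=k(n)$, and let $(b_u)_{u\in\Gamma_k}$ be any family in $\mathcal S_n$. View $\E_u(b_u\otimes u)$ as a matrix indexed by $Y$ with entries in $\mathrm M_k(\C)$. Its rows and columns have at most $N_Y(n)$ nonzero entries, each of norm at most $nk^{-1/2}$ by \eqref{EqScalar}. By the Schur test and the choice of $k$,
\[
\|\E_u(\Psi_k(b_u)\otimes u)\|<1/2.
\]
In view of Theorem \ref{ThmMatrices}\eqref{ItLarge}, we cannot have $\|\theta_k(u)-\Psi_k(b_u)\|<1/2$ for all $u$. Since the family was arbitrary, there is $u_n\in\Gamma_{k(n)}$ such that
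\[
\|\theta_{k(n)}(u_n)-\Psi_{k(n)}(b)\|\geq1/2\quad\text{for all }b\in\mathcal S_n.
\]

The operator $a=\SOTh\sum_n\theta_{k(n)}(u_n)$ is quasi-local by Theorem \ref{ThmMatrices}\eqref{ItQL}. Compressing to $\ell_2(F_{k(n)})$ shows that $\|a-\Psi(b)\|\geq1/2$ for all $n$ and all $b\in\mathcal S_n$. As $\bigcup_n\mathcal S_n$ is dense in $\cstu(Y)$, we are done.
\end{proof}

\section{Property A and Cartan subalgebras}\label{SecCartan}

We now prove Theorem \ref{ThmMetrization} and deduce Theorem \ref{ThmMain}. The set $Y$ will index an orthonormal basis of $\ell_2(X)$ which diagonalizes a regular abelian subalgebra, so the first task is to find such a basis. For Cartan subalgebras, White and Willett did this with the help of the conditional expectation (\cite[Section 2]{WW}). For admissible algebras, regularity alone is enough. The maps $E_n$ in the next proof are the diagonal processes studied by Kadison and Singer (\cite{KS}); see also \cite{KP} on normalizers of continuous masas.

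\begin{lemma}\label{LemAtoms}
Let $X$ be a countable set, let $A\subseteq\cB(\ell_2(X))$ be admissible, and let $B\subseteq A$ be a regular abelian \cstar-subalgebra. Then the minimal projections of $B''$ sum to $1$, and they all have the same rank, possibly infinite. Moreover, for every normalizer $a$ of $B$ and every minimal projection $q\in B''$, there is a minimal projection $q'\in B''$ with $aq=q'aq$.
\end{lemma}

\begin{proof}
As $B$ contains an approximate unit for $A$, it acts nondegenerately, and $M=B''$ is its weak closure. Let $a$ be a normalizer, with polar decomposition $a=v|a|$. Using the approximate unit, we see that $a^*a$ and $aa^*$ are in $B$. So $|a|$, $v^*v$, and $vv^*$ are in $M$. By weak continuity, $aMa^*\cup a^*Ma\subseteq M$. Since the contractions $a(|a|+1/n)^{-1}$ converge $*$-strongly to $v$, it follows that
\begin{equation}\label{EqNormalize}
vMv^*\cup v^*Mv\subseteq M.
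\end{equation}

Because $\ell_2(X)$ is separable, there are finite partitions $\cP_1,\cP_2,\ldots$ of $1$ into projections of $M$, each refining the previous one, whose union generates $M$. Define positive contractions $E_n$ on $\cB(\ell_2(X))$ by
\[
E_n(c)=\sum_{p\in\cP_n}pcp.
\]

\begin{claim}\label{ClaimConverge}
The sequence $(E_n(a))_n$ converges strongly for every $a\in A$.
\end{claim}

\begin{proof}
By regularity, we may assume that $a=v|a|$ is a normalizer. Every $p\in\cP_n$ commutes with $vv^*$ and with $|a|$, so $pap=v(v^*pv)p|a|$. Thus $E_n(a)=vr_n|a|$, where
\[
r_n=\sum_{p\in\cP_n}(v^*pv)p.
\]
By \eqref{EqNormalize}, $(v^*p'v)p''$ is a positive element of $M$ for all projections $p',p''\in M$. If we expand $r_n$ in terms of $\cP_{n+1}$ and drop the terms with $p'\neq p''$, we obtain $r_{n+1}$. So $(r_n)_n$ is a decreasing sequence of positive operators, and it converges strongly.
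\end{proof}

\begin{claim}\label{ClaimAtom}
$M$ has a minimal projection.
\end{claim}

\begin{proof}
Suppose not. Then $\max_{p\in\cP_n}\|p\delta_x\|\to0$ for every $x\in X$. Otherwise, K\"onig's lemma would give a decreasing sequence of projections $p_n\in\cP_n$ with nonzero infimum. This infimum is either below or orthogonal to each member of $\bigcup_n\cP_n$, so it would be minimal in $M$.

Fix a unit vector $\xi$ and put $\varphi_n(a)=\langle E_n(a)\xi,\xi\rangle$. By Claim \ref{ClaimConverge}, these functionals converge pointwise on $A$ to a positive functional $\varphi$. For $x\in X$ we have
\[
\varphi_n(\chi_{\{x\}})=\sum_{p\in\cP_n}|\langle p\xi,p\delta_x\rangle|^2\leq\max_{p\in\cP_n}\|p\delta_x\|^2,
\]
so $\varphi(\chi_{\{x\}})=0$. Let $(X_m)_m$ witness that $A$ is admissible. For fixed $m$, the restrictions of the $\varphi_n$ to $\ell_\infty(X_m)$ are normal, so they form a weakly Cauchy sequence in $\ell_1(X_m)$. This space is weakly sequentially complete, and hence the restriction of $\varphi$ also lies in $\ell_1(X_m)$. All its coordinates vanish, so $\varphi(\chi_{X_m})=0$. As $(\chi_{X_m})_m$ is an approximate unit, $\varphi=0$. But $\varphi(b)=\langle b\xi,\xi\rangle$ for all $b\in B$, and $B$ is nondegenerate. This is a contradiction.
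\end{proof}

Let $q\in M$ be a minimal projection and let $a=v|a|$ be a normalizer. If $aq=0$, take $q'=q$. Otherwise $|a|q$ is a nonzero multiple of $q$, so $q\leq v^*v$. Then $q'=vqv^*$ is a projection in $M$ of the same rank as $q$, and $aq=q'aq$. It is minimal because $q'Mq'\subseteq vqMqv^*=\C q'$ by \eqref{EqNormalize}.

It follows that the closed span of the ranges of all minimal projections of a given rank is invariant under the normalizers, and hence under $A$. Since $A$ contains the compacts, this subspace is either zero or $\ell_2(X)$. Claim \ref{ClaimAtom} now completes the proof.
\end{proof}

Given an orthonormal basis, we say that an operator is \emph{$m$-sparse} if its matrix in this basis has at most $m$ nonzero entries in each row and each column, and \emph{sparse} if it is $m$-sparse for some $m$. The sparse operators form a linear space. The groupoid case of the next lemma is close in spirit to the work of Buss, Garcia, and Pacheco, who showed that $\cB(\ell_2)$ has no groupoid model (\cite{BGP}).

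\begin{lemma}\label{LemBasis}
Let $X$ be a countable set and let $A\subseteq\cB(\ell_2(X))$ be an admissible \cstar-algebra with a regular masa or a groupoid model. Then $\ell_2(X)$ has an orthonormal basis for which the sparse elements of $A$ are dense in $A$.
\end{lemma}

\begin{proof}
In the first case, let $B$ be the regular masa. In the second, identify $A$ with $\cstr(G,\Sigma)$ and let $B=C_0(G^{(0)})$. This subalgebra is regular, and restriction to the unit space defines a faithful conditional expectation $E\colon A\to B$ (see \cite[Section 4]{Renault}).

It suffices to show that the common rank $m$ of the minimal projections of $B''$ is finite. Indeed, we can then take the union of orthonormal bases of their ranges. By Lemma \ref{LemAtoms}, applied to $a$ and to $a^*$, every normalizer $a$ is $m$-sparse in this basis, and the normalizers span a dense subspace of $A$.

Let $q\in B''$ be a minimal projection, and let $\omega$ be the character of $B$ given by $bq=\omega(b)q$. The algebra $K_q=q\cK(\ell_2(X))q$ is contained in $A$ and commutes with $B$. If $B$ is a masa, then $K_q\subseteq B$, so $K_q$ is abelian and $m=1$.

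In the groupoid case, regard $\omega$ as a point of $G^{(0)}$, and pick a rank one projection $p\leq q$. For $b\in B$ we have $bE(p)=E(bp)=\omega(b)E(p)$. So the nonzero continuous function $E(p)$ vanishes off $\omega$. Thus $\omega$ is isolated, and its indicator function is a projection $e\in B$ with $q\leq e$. The twisted group algebra of the discrete isotropy group at $\omega$ is dense in $eAe$, and $\omega\circ E$ is its canonical trace. Since $E$ is faithful and $E(eAe)=\C e$, we see that $\omega\circ E$ is a faithful tracial state on $eAe$. As $K_q\subseteq eAe$, all rank one projections below $q$ have the same positive trace. Hence $m$ is finite.
\end{proof}

Next, we show that the vectors of such a basis are uniformly close to vectors with boundedly many nonzero coordinates. The proof refines a fourth moment argument of T.~Zhang (\cite[Lemma 4.2]{Zhang}), which gives a uniform lower bound for the largest coordinate. For an orthonormal basis $(e_y)_{y\in Y}$ of $\ell_2(X)$ and an integer $j\geq1$, put
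\[
S_j(y)=\{x\in X\mid|e_y(x)|\geq1/j\}.
\]

\begin{lemma}\label{LemTight}
Let $(e_y)_{y\in Y}$ be an orthonormal basis of $\ell_2(X)$ and let $Z\subseteq X$. If every element of $\ell_\infty(Z)$ is a norm limit of operators which are sparse in this basis, then
\[
\lim_{j\to\infty}\ \sup_{y\in Y}\|\chi_{Z\setminus S_j(y)}e_y\|=0.
\]
\end{lemma}

\begin{proof}
The supremum is nonincreasing in $j$. Suppose that it always exceeds $2\eps$, for some $\eps>0$. Removing a finite set $F$ from $Z$ decreases $\|\chi_{Z\setminus S_j(y)}e_y\|$ by at most $|F|^{1/2}/j$. So we can choose, recursively, points $y_n\in Y$ and pairwise disjoint finite sets $F_n\subseteq Z$ such that $\xi_n=\chi_{F_n}e_{y_n}$ satisfies
\[
\|\xi_n\|>\eps\quad\text{and}\quad\max_x|\xi_n(x)|\leq1/n.
\]

Fix $n$. The numbers $c_z=\sum_x|\xi_n(x)|^2|e_z(x)|^2$, for $z\in Y$, are at most $n^{-2}$, and their sum is $\|\xi_n\|^2\leq1$. If $f_n\colon F_n\to\{\pm1\}$ is chosen uniformly at random, then \eqref{EqKhintchine} gives
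\[
\E\sum_{z\in Y}|\langle f_n\xi_n,e_z\rangle|^4\leq3\sum_{z\in Y}c_z^2\leq3n^{-2}.
\]
Hence we can fix the functions $f_n$ so that the vectors $\eta_n=f_n\xi_n$ satisfy $\sup_z|\langle\eta_n,e_z\rangle|\to0$.

Let $f\in\ell_\infty(Z)$ agree with $f_n$ on $F_n$ for each $n$, and vanish elsewhere. Then $\langle fe_{y_n},\eta_n\rangle=\|\xi_n\|^2>\eps^2$ for all $n$. On the other hand, if $b$ is $m$-sparse, then
\[
|\langle be_{y_n},\eta_n\rangle|\leq m\|b\|\sup_z|\langle\eta_n,e_z\rangle|\to0.
\]
As $\|\eta_n\|\leq1$, we get $\|f-b\|\geq\eps^2$ for every sparse $b$, contrary to the hypothesis.
\end{proof}

Lemma \ref{LemTight} gives no bound on the diameters of the sets $S_j(y)$, but none is needed. We simply define a new metric in which they are declared to be small.

\begin{proof}[Proof of Theorem \ref{ThmMetrization}]
Let $(e_y)_{y\in Y}$ be a basis as in Lemma \ref{LemBasis}, and define $U$ by $Ue_y=\delta_y$. For $j\geq1$, let
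\[
R_j=\{(y,z)\in Y^2\mid d(x,x')\leq j\text{ for some }x\in S_j(y),\ x'\in S_j(z)\}.
\]
These relations are symmetric, they increase with $j$, and their union is $Y^2$. By Parseval's identity, each $S_j(y)$ has at most $j^2$ points, and each $x\in X$ belongs to $S_j(y)$ for at most $j^2$ indices $y$. So every point of $Y$ is $R_j$-related to at most $j^4N_X(j)$ points.

For distinct $y,z\in Y$, let $d_Y(y,z)$ be the least value of $j_1+\cdots+j_l$ over all chains $y=y_0,y_1,\ldots,y_l=z$ with $(y_{i-1},y_i)\in R_{j_i}$, and let $d_Y(y,y)=0$. This is a metric. If $d_Y(y,z)\leq j$, then $z$ can be reached from $y$ in at most $j$ steps along $R_j$. Therefore $(Y,d_Y)$ is u.l.f.

By the choice of the basis, it remains to prove that $UbU^*\in\cstu(Y)$ whenever $b\in A$ is an $m$-sparse contraction. Let $\eps>0$, and let $(X_n)_n$ witness that $A$ is admissible. Pick $n$ such that $c=\chi_{X_n}b\chi_{X_n}$ satisfies $\|b-c\|\leq\eps$. Lemma \ref{LemTight} applies to $Z=X_n$, because $\ell_\infty(X_n)\subseteq A$. Since moreover $c$ is quasi-local, there is $j$ such that
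\[
\|\chi_{X_n\setminus S_j(y)}e_y\|\leq\eps\quad\text{and}\quad\|\chi_Dc\chi_{D'}\|\leq\eps
\]
for all $y\in Y$ and all $D,D'\subseteq X$ with $d(D,D')\geq j$. If $d_Y(y,z)>j$, then $(y,z)\notin R_j$, and so
\[
|\langle be_y,e_z\rangle|\leq\eps+|\langle ce_y,e_z\rangle|\leq3\eps+\|\chi_{S_j(z)}c\chi_{S_j(y)}\|\leq4\eps.
\]
Replace by zero all entries of $UbU^*$ at pairs with $d_Y(y,z)>j$. The resulting operator has propagation at most $j$. As $b$ is $m$-sparse, the Schur test shows that it is within $4m\eps$ of $UbU^*$. Since $m$ does not depend on $\eps$, we conclude that $UbU^*\in\cstu(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Assume \eqref{ItA}. Then $\cstql(X)=\cstu(X)$ by \cite[Theorem 3.3]{SZ}. This algebra has $\ell_\infty(X)$ as a Cartan subalgebra (\cite[Section 4]{WW}), and it is the reduced \cstar-algebra of the coarse groupoid of $X$ (\cite{STY}; see \cite[Proposition 10.29]{Roe}). So \eqref{ItCartan} and \eqref{ItGroupoid} hold. Clearly, \eqref{ItCartan} implies \eqref{ItMasa}.

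Assume \eqref{ItMasa} or \eqref{ItGroupoid}. If $B$ is a regular masa of a \cstar-algebra $A_0$, then $B\otimes c_0$ is a regular masa of $A_0\otimes\cK(\ell_2)$. Likewise, a groupoid model for $A_0$ gives one for $A_0\otimes\cK(\ell_2)$, by taking the product with the pair groupoid $\N\times\N$. Hence $A=\cstql(X)\otimes\cK(\ell_2)$ has a regular masa or a groupoid model. Give $X\times\N$ the u.l.f.\ metric $d(x,x')+|i-i'|$. Then $A\subseteq\cstql(X\times\N)$, and the sets $\{(x,i)\mid i\leq n\}$ witness that $A$ is admissible. By Theorem \ref{ThmMetrization}, $A$ embeds into $\cstu(Y)$ for some u.l.f.\ metric space $Y$. So does its corner $\cstql(X)$, which gives \eqref{ItSub}.

Finally, assume \eqref{ItSub}. By Arveson's extension theorem, a $*$-homomorphism from a \cstar-subalgebra of $\cstu(Y)$ onto $\cstql(X)$ extends to a completely positive contraction $\cstu(Y)\to\cB(\ell_2(X))$. The range of this extension contains $\cstql(X)$. By Theorem \ref{ThmNoImage}, $X$ has property~A.
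\end{proof}

\begin{remark}
A Cartan subalgebra is required to be maximal abelian, to be regular, and to admit a faithful conditional expectation. Without property~A, the first two requirements are already incompatible in $\cstql(X)$. Each of the other two pairs can always be met. Indeed, $\ell_\infty(X)$ is a masa with a faithful conditional expectation. The subalgebra $\C1$ is regular, since all unitaries normalize it, and any faithful state on $\cB(\ell_2(X))$ gives a faithful conditional expectation onto it.
\end{remark}

\begin{remark}
Lemma \ref{LemBasis} by itself only places $A$ inside the norm closure of all sparse operators, which is the uniform Roe algebra of a nonmetrizable coarse space. Ozawa's obstruction is not available there, as Nishikawa has embedded $\prod_k\mathrm M_k(\C)$ into this algebra (\cite[Theorem A]{Nishikawa}). This is why Theorem \ref{ThmMetrization} has to produce a metric. For isomorphisms, however, metrizability turns out not to matter. The uniform Roe algebra of every u.l.f.\ coarse space has a Cartan subalgebra, so by Theorem \ref{ThmMain} it can be stably isomorphic to $\cstql(X)$ only if $X$ has property~A.
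\end{remark}

\begin{thebibliography}{CTWY08}

\bibitem[AS16]{AS}
N.~Alon and J.~H. Spencer, \emph{The probabilistic method}, fourth ed., Wiley, 2016.

\bibitem[BL06]{BL}
Y.~Bilu and N.~Linial, \emph{Lifts, discrepancy and nearly optimal spectral gap}, Combinatorica \textbf{26} (2006), 495--519.

\bibitem[B\v{S}V25]{BSV}
B.~M. Braga, J.~\v{S}pakula, and A.~Vignati, \emph{A note on the quasi-local algebra of expander graphs}, arXiv preprint, August 2025.

\bibitem[BGP26]{BGP}
A.~Buss, L.~F. Garcia, and T.~Pacheco, \emph{$B(H)$ is not a twisted groupoid $C^*$-algebra}, arXiv:2603.21946.

\bibitem[CTWY08]{CTWY}
X.~Chen, R.~Tessera, X.~Wang, and G.~Yu, \emph{Metric sparsification and operator norm localization}, Adv. Math. \textbf{218} (2008), 1496--1511.

\bibitem[Ele21]{Elek}
G.~Elek, \emph{Uniform local amenability implies property A}, Proc. Amer. Math. Soc. \textbf{149} (2021), 2573--2577.

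\bibitem[FLZ26]{FLZ}
B.~Fu, K.~Li, and J.~Zhang, \emph{Quasi-locality and weak containment for Roe algebras}, arXiv:2611.21255.

\bibitem[KS59]{KS}
R.~V. Kadison and I.~M. Singer, \emph{Extensions of pure states}, Amer. J. Math. \textbf{81} (1959), 383--400.

\bibitem[KP05]{KP}
A.~Katavolos and V.~I. Paulsen, \emph{On the ranges of bimodule projections}, Canad. Math. Bull. \textbf{48} (2005), 97--111.

\bibitem[LN\v{S}Z21]{LNSZ}
K.~Li, P.~Nowak, J.~\v{S}pakula, and J.~Zhang, \emph{Quasi-local algebras and asymptotic expanders}, Groups Geom. Dyn. \textbf{15} (2021), 655--682.

\bibitem[Nis26]{Nishikawa}
H.~Nishikawa, \emph{Embeddings of matrix algebras into the universal Roe algebra}, arXiv:2610.05410.

\bibitem[Oza23]{Ozawa}
N.~Ozawa, \emph{Embeddings of matrix algebras into uniform Roe algebras and quasi-local algebras}, arXiv:2310.03677.

\bibitem[Pis81]{Pisier}
G.~Pisier, \emph{Remarques sur un r\'esultat non publi\'e de B.~Maurey}, S\'eminaire d'Analyse Fonctionnelle 1980--1981, Exp. No.~5, \'Ecole Polytechnique, Palaiseau, 1981.

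\bibitem[Ren08]{Renault}
J.~Renault, \emph{Cartan subalgebras in $C^*$-algebras}, Irish Math. Soc. Bull. \textbf{61} (2008), 29--63.

\bibitem[Roe03]{Roe}
J.~Roe, \emph{Lectures on coarse geometry}, University Lecture Series, vol.~31, American Mathematical Society, 2003.

\bibitem[RW14]{RW}
J.~Roe and R.~Willett, \emph{Ghostbusting and property A}, J. Funct. Anal. \textbf{266} (2014), 1674--1684.

\bibitem[Sak14]{Sako}
H.~Sako, \emph{Property A and the operator norm localization property for discrete metric spaces}, J. Reine Angew. Math. \textbf{690} (2014), 207--216; arXiv:1203.5496.

\bibitem[STY02]{STY}
G.~Skandalis, J.-L. Tu, and G.~Yu, \emph{The coarse Baum--Connes conjecture and groupoids}, Topology \textbf{41} (2002), 807--834.

\bibitem[\v{S}Z20]{SZ}
J.~\v{S}pakula and J.~Zhang, \emph{Quasi-locality and property A}, J. Funct. Anal. \textbf{278} (2020), 108299.

\bibitem[WW20]{WW}
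S.~White and R.~Willett, \emph{Cartan subalgebras in uniform Roe algebras}, Groups Geom. Dyn. \textbf{14} (2020), 949--989.

\bibitem[Zha26]{Zhang}
T.~Zhang, \emph{Isomorphism rigidity of uniform Roe algebras over arbitrary uniformly locally finite coarse spaces}, arXiv:2607.15096.

\end{thebibliography}

\end{document}
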